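\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\res}{{\upharpoonright}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}

\begin{document}

\title{Strong condensation, square, and reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

G\"odel's condensation lemma says that every elementary substructure of a
limit level of $L$ is isomorphic to a level of $L$. This is enough for GCH
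and $\diamondsuit$. Jensen's construction of square sequences \cite{Je} uses
fine structure as well, and it is natural to ask how much of the
combinatorics of $L$ is due to condensation alone.

Woodin \cite{Wo} gave this question a precise form. Suppose that $M$ is
transitive and that $F$ is a bijection from $\OR\cap M$ onto $M$. Then $F$
witnesses {\bf strong condensation} for $M$ iff for every
$X\prec (M,\in,F)$, the transitive collapse of $X$ carries $F$ to a
restriction of $F$. The {\bf Axiom of Strong Condensation}, which we
abbreviate $\SC$, asserts that strong condensation holds for $H(\lambda)$
for every infinite cardinal $\lambda$. Woodin showed that $\SC$ implies GCH
and that there are no measurable cardinals, and Law \cite{La} showed that it
implies $\diamondsuit$ on every stationary set.

Answering a question of Woodin, Wu \cite{Wu} proved that $\SC$ is consistent
with the failure of $\square_{\omega_1}$, starting from a stationary limit of
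measurable cardinals. Holy, Welch, and Wu \cite{HWW} obtained the failure of
square together with a local condensation principle from a $2$-Mahlo cardinal.
To our knowledge, two problems have remained open. The first is the
consistency strength of Wu's theory, for which the known lower bound is one
Mahlo cardinal. The second is whether $\SC$ allows the stronger forms of
compactness at $\omega_2$, namely simultaneous stationary reflection and the
failure of $\square(\omega_2)$. Here the classical method meets a real
obstacle. It collapses a weakly compact cardinal by a forcing with countably
closed tails, and so it also reflects stationary subsets of
$[\omega_2]^\omega$. That much reflection contradicts $\SC$.

We solve both problems. The theory $\SC+\neg\square_{\omega_1}$ is
equiconsistent with a Mahlo cardinal, and even $\square_{\omega_1,\omega}$ can
be made to fail at that cost. From a weakly compact cardinal, which is again
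optimal, we obtain a model of $\SC$ in which $\square(\omega_2,\omega)$ fails
and any $\aleph_1$ stationary subsets of $\omega_2\cap\cof(\omega)$ reflect at
a common point. Thus the full condensation axiom adds nothing to the
consistency strength of these compactness properties.

The forcing is defined in \S2. In \S3, we check that it yields $\SC$. The main
step is in \S4. Although the tails of the forcing need not be proper, they
preserve stationary sets of ordinals of countable cofinality. The reason is
that the existence of a suitable master condition for a countable hull
depends only on the isomorphism type of the hull, and a single type can be
realized cofinally in almost every such ordinal. The equiconsistency theorems
are stated and proved in \S5.

Several ideas come from earlier work. Forcing the countable part of a
predicate to predict the collapses of its uncountable part is the method of
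Friedman and Holy \cite{FH}, Wu \cite{Wu}, and Holy, Welch, and Wu \cite{HWW}.
Pointwise definable hulls are used to prove distributivity as in Jensen's
reshaping argument \cite{BJW}. The game in \S4 is a variant of games of Rubin
and Shelah \cite{RS} and Veli\v{c}kovi\'c \cite{Ve}.

\section{A collapse with predictions}

Only basic facts about forcing and relative constructibility are needed. We
write $g[x]$ for the image of $x$ under $g$, and $\cof(\omega)$ for the class
of ordinals of cofinality $\omega$. By $\ZF^-$ we mean ZF without Power Set,
formulated with Collection. Stronger conditions are smaller. From here through
\S4, the ground model is $L$, and ``inaccessible'' means inaccessible in $L$.

Let $\Phi(\mu)$ be one of the following two formulas. Both say that $\mu$ is an
uncountable regular limit cardinal. The first adds that the regular cardinals
below $\mu$ form a stationary set, and the second adds that
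$\mu\to(\mu)^2_2$. In $L$, they define the Mahlo cardinals and the weakly
compact cardinals respectively. Each can be written using quantifiers over
finitary relations on $\mu$ only. Assume that some cardinal satisfies $\Phi$,
let $\kappa$ be the least one, and put
$$E=\{\alpha \mid \omega_1<\alpha<\kappa \mbox{ and $\alpha$ is a successor cardinal}\}.$$

We shall add a sequence of functions $f_\xi$ such that $f_\alpha$ maps
$\omega_1$ onto $\alpha$ for each $\alpha\in E$, while $f_\xi$ is empty for
$\xi\geq\kappa$. If condensation is to hold, then $f_\xi$ must also be empty
whenever $\xi$ could be the collapse of an ordinal $\geq\kappa$.

\begin{definition}\label{reserved}
An ordinal $\xi$ is {\bf reserved} iff there are $\mu\leq\xi<\gamma$ such that
$L_\gamma\models\ZF^-+\Phi(\mu)$.
\end{definition}

If $\xi$ is countable, then any such $\gamma$ is countable, because $\mu$ is
uncountable in $L_\gamma$.

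\begin{lemma}\label{Efree}
No member of $E$ is reserved.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Efree}]
Suppose that $\mu$ and $\gamma$ witness that $\alpha\in E$ is reserved. Since
$\alpha$ is a successor cardinal in $L_\gamma$, we have $\mu<\alpha$. So every
finitary relation on $\mu$ belongs to $L_\alpha$, and $\Phi(\mu)$ holds in $L$.
This contradicts the minimality of $\kappa$.
\end{proof}

\begin{definition}\label{approx}
An {\bf approximation} is a sequence $p=\langle p_\xi\mid\xi\in d(p)\rangle$
such that $d(p)$ is a countable subset of $\omega_1\cup E$, the set
$d(p)\cap\omega_1$ is an ordinal, and each $p_\xi$ is a function from a
countable ordinal $\leq\xi$ into $\xi$.

We say that $q$ {\bf extends} $p$ iff $d(p)\subseteq d(q)$,
$p_\xi=q_\xi$ for $\xi\in d(p)\cap\omega_1$, and $p_\alpha\subseteq q_\alpha$
for $\alpha\in d(p)\cap E$.

We say that $p$ and $q$ {\bf agree} iff for every $\xi\in d(p)\cap d(q)$, the
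functions $p_\xi$ and $q_\xi$ are equal if $\xi<\omega_1$, and are comparable
under inclusion if $\xi\in E$.
\end{definition}

\begin{definition}\label{closed}
Let $p$ be an approximation. A set $x\subseteq\kappa$ is {\bf $p$-closed} iff
$x$ has a maximum and it lies in $E$, the set $\nu=x\cap\omega_1$ is a nonzero
countable ordinal, and for every $\alpha\in x\cap E$,
$$\alpha\in d(p),\qquad \nu\leq\dom(p_\alpha),\qquad p_\alpha[\nu]=x\cap\alpha .$$
Given such an $x$, let $c:x\to\otp(x)$ be its collapse. Then $p$
{\bf predicts} $x$ iff $\otp(x)\subseteq d(p)$ and for every
$\beta\in x\setminus\omega_1$,
$$p_{c(\beta)}=
\begin{cases}
c\circ(p_\beta\res\nu) & \mbox{if $\beta\in E$,}\\
\emptyset & \mbox{if $\beta\notin E$.}
\end{cases}$$
\end{definition}

\begin{definition}\label{cond}
An approximation $p$ is a {\bf condition} iff the following hold.
\begin{list}{}{}
\item[(a)] If $\xi\in d(p)$ is reserved, then $p_\xi=\emptyset$.
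\item[(b)] If $\alpha\in d(p)\cap E$ and $\beta\in\ran(p_\alpha)\cap E$, then
$\beta\in d(p)$ and $\dom(p_\alpha)\leq\dom(p_\beta)$.
\item[(c)] Every $p$-closed set is predicted by $p$.
\end{list}
Let $\bP$ be the set of conditions, ordered by extension.
\end{definition}

For inaccessible $\alpha\leq\kappa$, let $\bP_\alpha$ be the set of conditions
$p$ with $d(p)\subseteq\alpha$. Then $\bP_\alpha=\bP\cap L_\alpha$. Both
$E\cap\alpha$ and $\bP_\alpha$ are definable over $L_\alpha$ without
parameters, by formulas that do not depend on $\alpha$. If $p$ is a condition,
then $p\res\alpha\in\bP_\alpha$, since the clauses above for a given coordinate
mention only smaller coordinates.

\begin{theorem}\label{basic}
Let $\alpha\leq\kappa$ be inaccessible. Then $\bP_\alpha$ is a complete
subposet of $\bP$ and has the $\alpha$-chain condition. Forcing with $\bP$ or
$\bP_\alpha$ adds no countable sequences of ordinals, and $\bP$ forces that
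$\kappa=\omega_2$.
\end{theorem}

\begin{lemma}\label{inherit}
Suppose that $q$ is an approximation which extends a condition $p$. Let $x$ be
$q$-closed with maximum $\alpha$. If $\alpha\in d(p)$ and
$x\cap\omega_1\leq\dom(p_\alpha)$, then $q$ predicts $x$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{inherit}]
Put $\nu=x\cap\omega_1$. Then $x\cap\alpha=p_\alpha[\nu]$. By \ref{cond}(b),
every $\beta\in x\cap E$ is in $d(p)$ and has $\nu\leq\dom(p_\beta)$. So $x$ is
$p$-closed. Therefore $p$ predicts $x$, and so does $q$.
\end{proof}

\begin{lemma}\label{union}
Two conditions are compatible iff they agree.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{union}]
Compatible conditions clearly agree. Suppose that $p$ and $q$ agree, and let
$r$ be their coordinatewise union. Each $r_\alpha$ is either $p_\alpha$ or
$q_\alpha$. So $r$ inherits clauses (a) and (b), and it satisfies (c) by
Lemma~\ref{inherit}.
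\end{proof}

\begin{lemma}\label{extend}
Let $p\in\bP$, $\alpha\in E$, $\beta<\alpha$, and $\delta<\omega_1$. There is a
condition $q\leq p$ such that $\delta\cup\{\alpha\}\subseteq d(q)$,
$\delta\leq\dom(q_\alpha)$, and $\beta\in\ran(q_\alpha)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{extend}]
Put $s=(d(p)\cup\{\alpha,\beta\})\cap E$. For $\gamma\in s$, let
$\delta_\gamma=\dom(p_\gamma)$, where $p_\gamma$ is read as $\emptyset$ if
$\gamma\notin d(p)$. Choose a countable $\varepsilon\geq\delta$ such that
$\varepsilon\geq\delta_\gamma+2$ for all $\gamma\in s$. Extend each $p_\gamma$,
$\gamma\in s$, to $q_\gamma:\varepsilon\to\gamma$ by setting
$$q_\gamma(\delta_\gamma)=\varepsilon,\qquad q_\alpha(\delta_\alpha+1)=\beta,$$
and letting all other new values be $0$. Keep the coordinates in
$d(p)\cap\omega_1$, and put $q_\xi=\emptyset$ for $\xi\in\delta\setminus d(p)$.

Clauses (a) and (b) are clear. Let $x$ be $q$-closed with maximum $\gamma$, and
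put $\nu=x\cap\omega_1$. Then $\nu\leq\varepsilon$, so
$\varepsilon\notin q_\gamma[\nu]$. Hence $0<\nu\leq\delta_\gamma$, and
Lemma~\ref{inherit} applies.
\end{proof}

Put $\theta=\kappa^{++}$.

\begin{definition}\label{simple}
A set $M$ is a {\bf simple hull} iff for some $z\in L_\theta$, it consists of
the elements definable over $L_\theta$ from $z$.
\end{definition}

A simple hull is a countable elementary substructure of $L_\theta$, and any
finitely many elements of $L_\theta$ lie in one. Given a simple hull $M$, we
write $j:L_{\bar\theta}\to L_\theta$ for the inverse of its transitive collapse,
$\bar y$ for $j^{-1}(y)$, and $\nu$ for $M\cap\omega_1$.

\begin{lemma}\label{barE}
If $M$ is a simple hull, then no member of $\bar E$ is reserved.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{barE}]
Suppose that $\mu$ and $\gamma$ witness that $\beta\in\bar E$ is reserved. If
$\gamma<\bar\theta$, then $j(\mu)$ and $j(\gamma)$ witness that $j(\beta)$ is
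reserved. If $\gamma=\bar\theta$, then $j(\mu)$ and $\theta$ do. Either
contradicts Lemma~\ref{Efree}. So $\gamma>\bar\theta$. Being a model of
$\ZF^-$, the level $L_\gamma$ contains the satisfaction relation of
$L_{\bar\theta}$. Every element of $L_{\bar\theta}$ is definable from one fixed
parameter, so $L_{\bar\theta}$ is countable in $L_\gamma$. But
$\mu<\bar\theta$ and $L_\gamma\models\Phi(\mu)$, a contradiction.
\end{proof}

Let $M$ be a simple hull, and let $H\in L$ be a filter on $\bar\bP$ which is
generic over $L_{\bar\theta}$. For $\xi<\bar\kappa$, put
$$h_\xi=\bigcup\{r_\xi\mid r\in H \mbox{ and } \xi\in d(r)\}.$$
Then $h_\xi=\emptyset$ unless $\xi\in\nu\cup\bar E$. By Lemma~\ref{extend}
inside $L_{\bar\theta}$, if $\beta\in\bar E$, then $h_\beta$ maps $\nu$ onto
$\beta$. Given any elementary embedding $e:L_{\bar\kappa}\to L_\kappa$, define an
approximation $q^e$ with $d(q^e)=\bar\kappa\cup e[\bar E]$ by
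$$q^e_\xi=h_\xi \quad (\xi<\bar\kappa),\qquad\qquad
q^e_{e(\beta)}=e\circ h_\beta\quad(\beta\in\bar E).$$
Notice that $q^e\res\omega_1$ does not depend on $e$. This will be essential in
\S4.

\begin{lemma}\label{master}
For $M$, $H$, and $e$ as above, $q^e$ is a condition, and $q^e\leq e(r)$ for
every $r\in H$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{master}]
The map $e$ sends $\nu$ to $\omega_1$, is the identity on $\nu$, and satisfies
$e(y)=e[y]$ whenever $y$ is countable in $L_{\bar\kappa}$. It preserves
membership in $E$ and in $\bP$, since these sets are definable. It follows that
for $r\in H$, $e(r)$ is a condition which $q^e$ extends.

Clause (a) holds at $\xi<\nu$ because $h_\xi=e(r)_\xi$ for some $r\in H$. It
holds at the remaining coordinates by Lemmas \ref{Efree} and \ref{barE}. For
$\beta\in\bar E$, the function $q^e_{e(\beta)}$ has domain $\nu$ and range
$e[\beta]$. This gives clause (b).

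For (c), let $x$ be $q^e$-closed with maximum $e(\beta)$. If
$x\cap\omega_1<\nu$, then choose $r\in H$ with
$x\cap\omega_1\leq\dom(r_\beta)$, and apply Lemma~\ref{inherit} to $e(r)$.
Otherwise $x\cap\omega_1=\nu$, so that $x=e[\beta+1]$. The collapse of $x$ is
then a restriction of $e^{-1}$, and $q^e$ predicts $x$ by definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basic}]
If $r\in\bP_\alpha$ extends $p\res\alpha$, then $r$ agrees with $p$. By
Lemma~\ref{union}, $\bP_\alpha$ is a complete subposet of $\bP$. Given $\alpha$
many conditions in $\bP_\alpha$, the $\Delta$-system lemma and the
inaccessibility of $\alpha$ produce two whose restrictions to their common
domain are equal. These two are compatible.

Let $p\in\bP$, and let $D_n$, $n<\omega$, be dense open subsets of $\bP$. Take a
simple hull $M$ containing $p$ and $\langle D_n\mid n<\omega\rangle$, and take
$H$ as above with $\bar p\in H$. Put $e=j\res L_{\bar\kappa}$. By
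Lemma~\ref{master}, $q^e$ extends $p$ and lies in every $D_n$. So $\bP$ adds no
countable sequences of ordinals, and neither does its complete subposet
$\bP_\alpha$. In particular $\omega_1$ is preserved. By Lemma~\ref{extend},
every member of $E$ is collapsed to $\omega_1$, while $\kappa$ is preserved by
the chain condition.
\end{proof}

From now on, $G$ is $\bP$-generic over $L$ and $G_\alpha=G\cap\bP_\alpha$. For
every ordinal $\xi$, put
$$f_\xi=\bigcup\{p_\xi\mid p\in G\mbox{ and }\xi\in d(p)\},$$
and let
$$A=\{(\xi,i,\beta)\mid f_\xi(i)=\beta\}.$$
Thus $f_\alpha$ maps $\omega_1$ onto $\alpha$ if $\alpha\in E$, and
$f_\xi=\emptyset$ if $\xi$ is reserved or $\xi\notin\omega_1\cup E$. A
condition belongs to $G$ iff it is compatible with every member of $G$. By
Lemma~\ref{union}, this can be read off from the functions $f_\xi$. Therefore
$L[G]=L[A]$.

\section{Condensation at every cardinal}

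\begin{theorem}\label{SC}
The model $L[A]$ satisfies $\SC$.
\end{theorem}

We first prove condensation for the hierarchy itself. In this section we work
in $L[A]$.

\begin{lemma}\label{hull}
Let $\lambda$ be an uncountable cardinal and $X\prec(L_\lambda[A],\in,A)$. Then
the transitive collapse of $X$ is $(L_\gamma[A],\in,A)$ for some
$\gamma\leq\lambda$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{hull}]
Let $c$ be the collapsing map. The collapse has the form
$(L_\gamma[\bar A],\in,\bar A)$, where $\gamma$ is a limit ordinal and
$\bar A=c[A\cap X]$. The set $\nu=X\cap\omega_1$ is an ordinal. So $\bar A$ codes
the sequence $\langle\bar f_\xi\mid\xi<\gamma\rangle$ given by
$$\bar f_{c(\xi)}=c\circ(f_\xi\res\nu)\qquad(\xi\in X\cap\lambda).$$
Since $f_\xi\subseteq\xi\times\xi$ for every $\xi$, it is enough to show that
$\bar f_\xi=f_\xi$ for all $\xi<\gamma$. This is clear for $\xi<\nu$, which
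settles the case $\lambda=\omega_1$.

Assume that $\lambda\geq\kappa$, and put $\mu=\otp(X\cap\kappa)$. By
elementarity, $X\cap E$ is cofinal in $X\cap\kappa$, and
$$X\cap\alpha=f_\alpha[\nu]\qquad(\alpha\in X\cap E).$$
We show first that $\bar f_\xi=f_\xi$ for $\xi<\mu$.

\bigskip

\noindent
{\bf Case~1.} {\it $\nu=\omega_1$.}

\bigskip

Then $X\cap\kappa=\mu$, so $c$ is the identity on $\mu$, and there is nothing to
prove.

\bigskip

\noindent
{\bf Case~2.} {\it $\nu<\omega_1$.}

\bigskip

Let $\alpha\in X\cap E$ and $x=X\cap(\alpha+1)$. Choose $p\in G$ with
$\nu\leq\dom(p_\alpha)$. Then $x=p_\alpha[\nu]\cup\{\alpha\}$, so $x\in L$. By
\ref{cond}(b) and the last display, $x$ is $p$-closed. Hence $p$ predicts $x$,
and this says that $f_{c(\beta)}=\bar f_{c(\beta)}$ for every
$\beta\in x\setminus\omega_1$. As $\alpha$ was arbitrary, Case~2 is finished.

\bigskip

It remains to consider $\xi$ with $\mu\leq\xi<\gamma$. Here $\lambda>\kappa$,
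$\kappa\in X$, $c(\kappa)=\mu$, and $\bar f_\xi=\emptyset$. So we need only see
that $\xi$ is reserved. Note that $c^{-1}$ restricts to an elementary embedding
of $L_\gamma$ into $L_\lambda$. If $\lambda$ is a successor cardinal, then
$L_\lambda\models\ZF^-+\Phi(\kappa)$, so $\mu$ and $\gamma$ witness that $\xi$ is
reserved. If $\lambda$ is a limit cardinal, let $\lambda'$ be the least
cardinal of $L$ above $c^{-1}(\xi)$. Then $\lambda'\in X$ and
$L_{\lambda'}\models\ZF^-+\Phi(\kappa)$, so $\mu$ and $c(\lambda')$ witness that
$\xi$ is reserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SC}]
The structure $H(\omega)$ has no proper elementary substructures, so let
$\lambda$ be an uncountable cardinal. Clearly
$L_\lambda[A]\subseteq H(\lambda)$. Conversely, given $y\in H(\lambda)$, apply
Lemma~\ref{hull} at some large cardinal level to a substructure of size
$<\lambda$ which includes the transitive closure of $\{y\}$. This gives
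$y\in L_\gamma[A]$ for some $\gamma<\lambda$. Hence $H(\lambda)=L_\lambda[A]$.

Let $\langle w_\xi\mid\xi\in\OR\rangle$ list the sets that are not ordinals, in
the canonical wellorder of $L[A]$. Define $F(3\cdot\xi)=w_\xi$ and
$$\bigl(F(3\cdot\xi+1),\,F(3\cdot\xi+2)\bigr)=
\begin{cases}
(2\cdot\xi,\ 2\cdot\xi+1)&\mbox{if $w_\xi\in A$,}\\
(2\cdot\xi+1,\ 2\cdot\xi)&\mbox{if $w_\xi\notin A$.}
\end{cases}$$
Then $F\res\lambda$ is a bijection from $\lambda$ onto $H(\lambda)$. No member of
$A$ is an ordinal, so $A\cap H(\lambda)$ and $F\res\lambda$ are definable from
each other over $H(\lambda)$.

Let $X\prec(H(\lambda),\in,F\res\lambda)$. By Lemma~\ref{hull}, $X$ collapses to
some $L_\gamma[A]$, with $A$ carried to $A\cap L_\gamma[A]$. The image of
$F\res\lambda$ obeys the displayed definition in $L_\gamma[A]$. The canonical
wellorder of $L_\gamma[A]$ is an initial segment of that of $L[A]$, so this image
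is $F\res\gamma$.
\end{proof}

\section{Stationary sets of countable cofinality}

By Theorem~\ref{basic}, the models $L$, $L[G_\alpha]$, and $L[G]$ have the same
ordinals of cofinality $\omega$. An inaccessible $\alpha<\kappa$ is regular in
$L[G_\alpha]$, and has cofinality $\omega_1$ in $L[G]$.

\begin{theorem}\label{preserve}
Let $\alpha<\kappa$ be inaccessible. Every stationary subset of
$\alpha\cap\cof(\omega)$ in $L[G_\alpha]$ remains stationary in $\alpha$ in
$L[G]$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{preserve}]
Suppose not. Then there are $p\in\bP$, a $\bP_\alpha$-name $\dot S$, and a
$\bP$-name $\dot C$ such that $p\res\alpha$ forces in $\bP_\alpha$ that $\dot S$
is a stationary subset of $\alpha\cap\cof(\omega)$, while $p$ forces in $\bP$
that $\dot C$ is a club subset of $\alpha$ disjoint from $\dot S$. Put
$$R=\{(r,\beta)\in\bP\times\alpha\mid r\Vdash\beta\in\dot C\}$$
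and
$$\fA=(L_\kappa,\in,R,p,\alpha).$$

Call a pair $\tau=(\fB,K)\in L$ a {\bf type} iff $\fB$ is a structure for the
language of $\fA$ whose universe is a countably infinite level of $L$, and $K$
is a subset of that level. There are $\aleph_1$ types. For each type $\tau$, fix
in $L$ an enumeration $\langle b^\tau_i\mid i<\omega\rangle$ of the universe of
$\fB$.

Let $g$ be any $\bP_\alpha$-generic filter over $L$. In $L[g]$, call a finite
sequence $s$ of elements of $L_\kappa$ {\bf $\tau$-good} iff the map
$b^\tau_i\mapsto s(i)$ is a partial elementary map from $\fB$ to $\fA$, and
$s(i)\in g$ whenever $b^\tau_i\in K$ and $i\in\dom(s)$. Consider the following
game $\cG_\tau$ of length $\omega$. In round $n$, player I plays an ordinal
$\beta_n<\alpha$. Player II answers with a $\tau$-good sequence $s_n$ which
properly extends her earlier moves, and which has among its entries an ordinal
strictly between $\beta_n$ and $\alpha$. Player II wins iff she is always able to
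move. The game is closed, hence determined.

For each $\tau$ such that player I wins $\cG_\tau$, choose a winning strategy
$\sigma_\tau$. Regard it as a function from $L_\kappa$ to $\alpha$, to be applied
to the finite sequence of previous moves of player II. Since $\alpha$ is regular
and greater than $\omega_1$ in $L[g]$, we have
$\sup_\tau\sigma_\tau(t)<\alpha$ for every $t\in L_\kappa$. Fix a name for the
chosen strategies. By the $\alpha$-chain condition, there is a function
$B:L_\kappa\to\alpha$ in $L$ such that $\bP_\alpha$ forces
$$\sigma_\tau(t)\leq B(t)$$
for all $t\in L_\kappa$ and all $\tau$ for which $\sigma_\tau$ is defined.

Now let $M$ be a simple hull containing $\fA$ and $B$, and use the notation of
\S2. Let $H\in L$ be $\bar\bP$-generic over $L_{\bar\theta}$ with $\bar p\in H$.
Put
$$K=H\cap j^{-1}(\bP_\alpha),\qquad \tau=(\bar\fA,K),\qquad
q=q^{j\res L_{\bar\kappa}}.$$
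Fix a $\bP_\alpha$-generic filter $g$ over $L$ with $q\res\alpha\in g$. By
Lemma~\ref{master}, $p\res\alpha\in g$ and $j[K]\subseteq g$. Let $S$ be the
interpretation of $\dot S$ by $g$.

\begin{claim}\label{wins}
In $L[g]$, player II has a winning strategy in $\cG_\tau$.
\end{claim}

\begin{proof}[Proof of Claim \ref{wins}]
Otherwise $\sigma_\tau$ is defined. Every finite initial segment of
$\langle j(b^\tau_i)\mid i<\omega\rangle$ is $\tau$-good and belongs to $M$. Let
player II use only these. At any stage, the sequence $t$ of her previous moves
belongs to $M$, so
$$\sigma_\tau(t)\leq B(t)\in M\cap\alpha.$$
The ordinal $B(t)+1$ is $j(b^\tau_i)$ for some $i$, so a sufficiently long
initial segment is a legal answer. In this way player II defeats $\sigma_\tau$,
a contradiction.
\end{proof}

\begin{claim}\label{copy}
There are $\eta\in S$ and an elementary embedding $e:\bar\fA\to\fA$ in $L$ such
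that $e[K]\subseteq g$ and $\sup(e[\bar\alpha])=\eta$.
\end{claim}

\begin{proof}[Proof of Claim \ref{copy}]
Work in $L[g]$, and let $\chi$ be a sufficiently large regular cardinal. Since
$S$ is stationary, there is $N\prec H(\chi)$ containing a winning strategy for
player II in $\cG_\tau$, such that $\eta=N\cap\alpha$ is a member of $S$. Let
player I play an $\omega$-sequence cofinal in $\eta$ against this strategy. All
the answers $s_n$ belong to $N$. So those of their entries that are ordinals
below $\alpha$ are below $\eta$, and by the rules they are cofinal in $\eta$.
Define $e(b^\tau_i)=s_n(i)$ for large $n$. Then $e$ is as required, and it
belongs to $L$ by Theorem~\ref{basic}.
\end{proof}

Fix $\eta$ and $e$ as in Claim~\ref{copy}. By Lemma~\ref{master}, $q^e$ is a
condition which extends $e(r)$ for every $r\in H$. In particular, it extends
$e(\bar p)=p$.

Let $\beta<\bar\alpha$. By the genericity of $H$, there are $r\in H$ and $\beta'$
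with $\beta<\beta'<\bar\alpha$ and $(r,\beta')\in\bar R$. Then
$e(r)\Vdash e(\beta')\in\dot C$. Thus $q^e$ forces $\dot C$ to be unbounded in
$\eta$, and so
$$q^e\Vdash\eta\in\dot C.$$

Next we check that $q^e\res\alpha\in g$. It suffices to see that
$q^e\res\alpha$ agrees with every member of $g$. There is no disagreement at a
countable coordinate, since $q^e\res\omega_1=q\res\omega_1$ and
$q\res\alpha\in g$. Any other coordinate has the form $e(\beta)$ with
$\beta\in\bar E\cap\bar\alpha$. If $r\in H$, then $r\res\bar\alpha\in K$.
Therefore
$$q^e_{e(\beta)}=\bigcup\{e(r)_{e(\beta)}\mid r\in K\mbox{ and }\beta\in d(r)\}.$$
Since $e[K]\subseteq g$, there is no disagreement at $e(\beta)$ either.

Finally, choose $r'\in g$ which extends $q^e\res\alpha$ and forces that
$\eta\in\dot S$. Then $r'$ agrees with $q^e$. A common extension of $r'$ and $q^e$
lies below $p$ and forces that $\eta\in\dot C\cap\dot S$. This is a
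contradiction.
\end{proof}

\begin{definition}\label{coherent}
A {\bf coherent sequence} on $\alpha$ assigns to each limit ordinal
$\beta<\alpha$ a nonempty countable family $\cC_\beta$ of club subsets of
$\beta$, in such a way that $C\cap\eta\in\cC_\eta$ whenever $C\in\cC_\beta$ and
$\eta<\beta$ is a limit point of $C$. A {\bf thread} for the sequence is a club
$D\subseteq\alpha$ such that $D\cap\eta\in\cC_\eta$ for every limit point
$\eta<\alpha$ of $D$.
\end{definition}

The next lemma combines Theorem~\ref{preserve} with Kurepa's argument that narrow
trees have branches. See \cite{HL} for related uses of stationary sets against
coherent sequences.

\begin{lemma}\label{thread}
Let $\alpha<\kappa$ be inaccessible, and let
$\langle\cC_\beta\mid\beta<\alpha\rangle$ be a coherent sequence in
$L[G_\alpha]$. Then every thread for it in $L[G]$ belongs to $L[G_\alpha]$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{thread}]
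In $L[G_\alpha]$, for $\beta<\alpha$ and $y\subseteq\beta$, put
$$S_{\beta,y}=\{\eta\in\alpha\cap\cof(\omega)\mid
\mbox{no $C\in\cC_\eta$ has $C\cap\beta=y$}\}.$$
Let $T_\beta$ be the set of $y\subseteq\beta$ such that $S_{\beta,y}$ is
nonstationary. Each $T_\beta$ is countable. Otherwise some $\eta$ of cofinality
$\omega$ would avoid $S_{\beta,y}$ for $\aleph_1$ many $y$, and $\cC_\eta$ would
be uncountable. So if $\beta$ has cofinality $\omega_1$, then the members of
$T_\beta$ have distinct intersections with some ordinal below $\beta$. By Fodor's
lemma, one ordinal $\rho$ serves for all $\beta$ in an unbounded set
$U\subseteq\alpha$.

Let $D\in L[G]$ be a thread. Its limit points form a club in $\alpha$, because
$\alpha$ has uncountable cofinality. Let $\beta<\alpha$. Then $D\cap\beta$ is an
initial segment of a member of some $\cC_\eta$, so it belongs to $L[G_\alpha]$.
The set $S_{\beta,D\cap\beta}$ contains no limit point of $D$ above $\beta$. By
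Theorem~\ref{preserve}, it is nonstationary in $L[G_\alpha]$, that is,
$D\cap\beta\in T_\beta$. Hence for each $\beta\in U$, the set $D\cap\beta$ is the
unique $y\in T_\beta$ with $y\cap\rho=D\cap\rho$. This defines $D$ in
$L[G_\alpha]$.
\end{proof}

\section{Strong condensation, square, and reflection}

\begin{definition}\label{squares}
The principle $\square_{\omega_1,\omega}$ holds iff there is a coherent sequence
on $\omega_2$ all of whose clubs have order type at most $\omega_1$. The
principle $\square(\omega_2,\omega)$ holds iff there is a coherent sequence on
$\omega_2$ with no thread. The stronger principles $\square_{\omega_1}$ and
$\square(\omega_2)$ are obtained by requiring each $\cC_\beta$ to have one
element.
\end{definition}

\begin{definition}\label{diagonal}
{\bf Diagonal reflection} holds iff for every sequence
$\langle S_i\mid i<\omega_2\rangle$ of stationary subsets of
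$\omega_2\cap\cof(\omega)$, there is $\alpha<\omega_2$ of cofinality $\omega_1$
such that $S_i\cap\alpha$ is stationary in $\alpha$ for all $i<\alpha$.
\end{definition}

In particular, diagonal reflection provides a common reflection point for any
$\aleph_1$ stationary subsets of $\omega_2\cap\cof(\omega)$.

\begin{theorem}\label{Mahlo}
The following are equiconsistent over {\rm ZFC}.
\begin{list}{}{}
\item[(a)] There is a Mahlo cardinal.
\item[(b)] $\SC$ holds and $\square_{\omega_1}$ fails.
\item[(c)] $\SC$ holds and $\square_{\omega_1,\omega}$ fails.
\end{list}
\end{theorem}

\begin{theorem}\label{wc}
The following are equiconsistent over {\rm ZFC}.
\begin{list}{}{}
\item[(a)] There is a weakly compact cardinal.
\item[(b)] $\SC$ holds and $\square(\omega_2)$ fails.
\item[(c)] $\SC$ holds and any two stationary subsets of
$\omega_2\cap\cof(\omega)$ have a common reflection point.
\item[(d)] $\SC$ holds, $\square(\omega_2,\omega)$ fails, and diagonal reflection
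holds.
\end{list}
\end{theorem}

The countable width in these theorems is best possible. Indeed $\SC$ implies CH,
and CH implies the version of $\square_{\omega_1,\omega}$ in which the families
$\cC_\beta$ may have size $\aleph_1$. In our models, $\square_\lambda$ holds for
all $\lambda\geq\omega_2$, since no cardinal of $L$ above $\kappa$ is collapsed.
We make no claim about whether $\SC$ permits square to fail at such $\lambda$.

The lower bounds are known, and do not involve $\SC$. If $\square_{\omega_1}$
fails, then $\omega_2$ is Mahlo in $L$ \cite{Je}. If $\square(\omega_2)$ fails,
then $\omega_2$ is weakly compact in $L$ \cite{To}. The same conclusion follows
if any two stationary subsets of $\omega_2\cap\cof(\omega)$ have a common
reflection point \cite{Ma}. For the upper bounds we use the following standard
lemma, which is proved as for the L\'evy collapse; compare \cite{Ba}.

\begin{lemma}\label{reflect}
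Let $Z\subseteq\kappa^n$ belong to $L[G]$. There is a club
$C\subseteq\kappa$ in $L$ such that $Z\cap\alpha^n\in L[G_\alpha]$ for every
inaccessible $\alpha\in C$. Suppose, in addition, that $\kappa$ is weakly compact
in $L$, and that $\psi$ is a $\Pi^1_1$ sentence which holds of $(\kappa,<,Z)$ in
$L[G]$. Then for some inaccessible $\alpha\in C$, $\psi$ holds of
$(\alpha,<,Z\cap\alpha^n)$ in $L[G_\alpha]$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{reflect}]
We may take names for relations on $\kappa$ to be subsets of
$\kappa^m\times\bP$. Choose such a name $\dot Z$ for $Z$ in which the conditions
attached to each tuple form an antichain. By the chain condition, each of these
antichains belongs to $L_\kappa$. Let $C$ be the set of limit $\alpha<\kappa$ such
that the antichains attached to tuples from $\alpha$ belong to $L_\alpha$. If
$\alpha\in C$ is inaccessible, then $\dot Z\cap L_\alpha$ is a
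$\bP_\alpha$-name for $Z\cap\alpha^n$.

Let $p\in G$ force $\psi$. Given a further name $\dot Y$, the forcing relation for
any first-order formula over $(\kappa,<,\dot Z,\dot Y)$ is definable over
$(L_\kappa,\in,\dot Z,\dot Y)$, by the usual recursion. So ``$p$ forces $\psi$''
is expressed by a $\Pi^1_1$ sentence about $(L_\kappa,\in,\dot Z,p)$. Since
$\kappa$ is $\Pi^1_1$-indescribable in $L$, this sentence reflects to an
inaccessible $\alpha\in C$ with $p\in L_\alpha$. There it says that $p$ forces in
$\bP_\alpha$ that $\psi$ holds of $(\alpha,<,\dot Z\cap L_\alpha)$. And
$p\in G_\alpha$.
\end{proof}

A coherent sequence on $\kappa$ will be coded by a set $Z\subseteq\kappa^3$ as
follows. Enumerate each $\cC_\beta$ as $\{C_{\beta,k}\mid k<\omega\}$, and put
$Z=\{(\beta,k,\xi)\mid\xi\in C_{\beta,k}\}$. For infinite $\alpha$, the set
$Z\cap\alpha^3$ then codes the restriction of the sequence to $\alpha$.

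\begin{proof}[Proof of Theorem \ref{Mahlo}]
Clause (c) implies (b), and (b) implies that (a) holds in $L$. Assume (a). Then
there is a Mahlo cardinal in $L$, so we may carry out \S\S2--4 with the first
choice of $\Phi$. By Theorems \ref{basic} and \ref{SC}, $L[G]$ satisfies $\SC$
and $\kappa=\omega_2$.

Suppose that $\langle\cC_\beta\mid\beta<\kappa\rangle$ witnesses
$\square_{\omega_1,\omega}$ in $L[G]$. Since $\kappa$ is Mahlo in $L$,
Lemma~\ref{reflect} gives an inaccessible $\alpha<\kappa$ such that
$\langle\cC_\beta\mid\beta<\alpha\rangle$ is a coherent sequence in
$L[G_\alpha]$. Any $D\in\cC_\alpha$ is a thread for it, so $D\in L[G_\alpha]$ by
Lemma~\ref{thread}. But $D$ is cofinal in $\alpha$ and has order type at most
$\omega_1$, whereas $\alpha$ is regular and greater than $\omega_1$ in
$L[G_\alpha]$. This contradiction shows that (c) holds in $L[G]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wc}]
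Clause (d) implies (b) and (c), and each of those implies that (a) holds in $L$.
Assume (a), and carry out \S\S2--4 with the second choice of $\Phi$. Again $L[G]$
satisfies $\SC$ and $\kappa=\omega_2$.

Suppose that $\langle\cC_\beta\mid\beta<\kappa\rangle$ witnesses
$\square(\omega_2,\omega)$ in $L[G]$. Having no thread is a $\Pi^1_1$ property of
the code. By Lemma~\ref{reflect}, there is an inaccessible $\alpha<\kappa$ such
that $\langle\cC_\beta\mid\beta<\alpha\rangle$ is a coherent sequence with no
thread in $L[G_\alpha]$. Any member of $\cC_\alpha$ now contradicts
Lemma~\ref{thread}.

Let $\langle S_i\mid i<\kappa\rangle$ be a sequence of stationary subsets of
$\kappa\cap\cof(\omega)$ in $L[G]$. That every $S_i$ is stationary is a $\Pi^1_1$
property of $\{(i,\beta)\mid\beta\in S_i\}$. By Lemma~\ref{reflect}, there is an
inaccessible $\alpha<\kappa$ such that for all $i<\alpha$, the set
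$S_i\cap\alpha$ belongs to $L[G_\alpha]$ and is stationary there. By
Theorem~\ref{preserve}, all these sets are stationary in $L[G]$, where $\alpha$
has cofinality $\omega_1$. So (d) holds in $L[G]$.
\end{proof}

We close with the obstacle mentioned in \S1. It shows that Theorem~\ref{wc}
cannot be extended from sets of ordinals to sets of countable sets. The proof is
the familiar one for $L$.

\begin{proposition}\label{WRP}
Suppose that strong condensation holds for $H(\omega_3)$. Then there is a
stationary set $T\subseteq[\omega_2]^\omega$ such that $T\cap[\alpha]^\omega$ is
nonstationary in $[\alpha]^\omega$ whenever $\omega_1\leq\alpha<\omega_2$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{WRP}]
Let $F$ be a witness, and write $N_\gamma$ for $(F[\gamma],\in,F\res\gamma)$.
Let $T$ be the set of countable $x\subseteq\omega_2$ such that
$x\not\subseteq\omega_1$ and for some $\gamma$, the structure $N_\gamma$ is
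transitive, $\otp(x)$ is a cardinal of $N_\gamma$, and all elements of $N_\gamma$
are definable over $N_\gamma$ from one parameter.

Given $u:[\omega_2]^{<\omega}\to\omega_2$, let $X$ be the set of elements
definable from $u$ over $(H(\omega_3),\in,F)$. Then $X$ is an elementary
substructure, and $X\cap\omega_2$ is closed under $u$. The collapse of $X$
witnesses that $X\cap\omega_2\in T$. So $T$ is stationary.

Clearly $T\cap[\omega_1]^\omega$ is empty. Let $\omega_1<\alpha<\omega_2$, and let
$X\prec(H(\omega_3),\in,F)$ be countable with $\alpha\in X$. It suffices to show
that $X\cap\alpha\notin T$. Say $X$ collapses to $N_{\gamma'}$, and put
$\zeta=\otp(X\cap\alpha)$. In $N_{\gamma'}$, the ordinal $\zeta$ is uncountable
and is not a cardinal. If $\gamma$ witnessed that $X\cap\alpha\in T$, then we
would have $\gamma<\gamma'$, because $\zeta$ is a cardinal of $N_\gamma$. Then
$N_\gamma$ and its satisfaction relation would belong to $N_{\gamma'}$. This
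would make $N_\gamma$, and hence $\zeta$, countable in $N_{\gamma'}$, a
contradiction.
\end{proof}

\end{document}
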